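\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stmt}[1]{\par\medskip\textbf{#1.}\ }
\newcommand{\pt}[1]{\par\medskip #1.\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\title{\bf Minimal Memory for Quickest Detection\\ of an Unknown Brownian Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
Suppose that an observed Brownian motion in $\R^n$ acquires an unknown constant
drift at a hidden, exponentially distributed time. The drift has a sub-Gaussian
prior whose support contains $N\le\infty$ points. We ask how much of the past must
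be remembered in order to detect the change with the least Bayes risk. We prove
that the smallest dimension of a smooth statistic from which an optimal rule can
be run is exactly $N$. Thus no finite system of smooth recursive equations yields
an optimal rule for a Gaussian or a uniform prior. We also treat detectors with
finitely many states, for which no smoothness is assumed. If $N$ is finite, the
number of bits needed to come within $\eps$ of the least risk lies between
$(N/2-o(1))\log_2(1/\eps)$ and $(N+o(1))\log_2(1/\eps)$. If $N$ is infinite, the
number of states needed is superpolynomial, but at most quasi-polynomial, in
$1/\eps$. The lower bounds come from a Harnack inequality for the optimal stopping
time and an infinite-dimensional form of H\"ormander's condition.
\end{quote}

\section{Introduction}

An observer watches a Brownian motion in $\R^n$. At a hidden time $\theta$ it picks
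up a constant drift $Z$, of which the observer knows only the law $\nu$. An alarm
is to be raised so as to minimise the probability of raising it before $\theta$
plus a multiple of the mean delay after $\theta$. When $Z$ is known, Shiryaev's
optimal rule \cite{Sh} keeps a single number in memory and updates it as the data
arrive. When $Z$ takes $N$ values, $N$ numbers suffice. The question addressed here
is whether fewer numbers will do, and in particular whether the problem with a
continuous prior has any finite-dimensional recursive solution.

Earlier work on unknown drifts is of two kinds. Asymptotic results include those of
Beibel \cite{Be} for a normal prior. For minimax criteria, simple asymptotically
optimal schemes were found by Lorden and Pollak \cite{LP} and by Y.~Mei \cite{Me}.
The latter monitors $n$ data streams with $n$ numbers. Exact results start from the
full posterior. Ernst and Peskir \cite{EP} and Ernst, H.~Mei and Peskir \cite{EMP}
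solved the problem in which an unknown set of coordinates gets a known drift, using
one variable for each possible set. Their posterior process satisfies H\"ormander's
condition, and Bayraktar and Wang \cite{BW} studied this condition in other
finite-state models. Ekstr\"om and Vaicenavicius \cite{EV} proved comparison results
for random drifts. For Poisson observations, Bayraktar, Dayanik and Karatzas
\cite{BDK} derived an infinite hierarchy of statistics, which closes when the prior
has finitely many atoms.

These results do not say what an optimal \emph{rule} has to remember. Neither do
theorems on the non-existence of finite-dimensional filters, such as \cite{HMS}. A
filter must report a conditional expectation at every instant. A detector reports
only one first passage time, across a surface which is not known explicitly, and it
could conceivably ignore most of the posterior. Hellman and Cover \cite{HC}
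determined the price of finite memory in testing two simple hypotheses. We have not
found a lower bound, of the kind proved below, for detecting an unknown drift.

We show that no reduction is possible. The main estimate is a Harnack inequality,
which compares the mean optimal stopping time under different drifts and thereby
bounds the slopes of the unknown stopping surface from both sides. With these bounds
we can design $d$ continuations of the path, each of which tests a different part of
the posterior. A H\"ormander-type property shows that the past moves these $d$ parts
independently. Any nearly optimal rule must therefore remember all of them.

The conclusions are collected in Corollary 12. The minimal dimension is determined
exactly. The number of bits is determined to within a factor of two when $N$ is
finite. When $N$ is infinite we obtain a superpolynomial lower bound and a
quasi-polynomial upper bound on the number of states, and we do not determine the
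exact order. Throughout, the prior of $\theta$ has no atom at zero and the prior of
$Z$ is sub-Gaussian.

\section{Formulation of the problem}

This section describes the model and the two ways in which memory will be measured.

\pt{1} The observed process is
\begin{equation}
X_t=Z\,(t-\theta)^++B_t ,
\end{equation}
where $B$ is a standard Brownian motion in $\R^n$, the time $\theta$ is exponential
with rate $\lambda>0$, the vector $Z$ has law $\nu$, and the three are independent.
We assume that
\begin{equation}\label{prior}
\nu(\{0\})=0\qquad\text{and}\qquad\int e^{2\eta|a|^2}\,\nu(da)<\infty
\end{equation}
for some $\eta>0$. Let $N\in\{1,2,\dots,\infty\}$ be the number of points in the
support of $\nu$. Given $c>0$, the risk of a stopping time $\tau$ of $X$ and the
least risk are
\begin{equation}
\cR(\tau)=\PP_\nu(\tau<\theta)+c\,\EE_\nu(\tau-\theta)^+,\qquad V=\inf_\tau\cR(\tau).
\end{equation}
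We call $\cR(\tau)-V$ the \emph{excess} of $\tau$.

We work on the space of continuous paths starting at $0$, with its natural
filtration $(\cF_t)$. Wiener measure is denoted by $\PP$, and $\PP^a$ is the law of
Brownian motion with drift $a$. These measures and the law of $X$ are equivalent on
each $\cF_t$. Null sets refer to $\PP$.

\pt{2} Write $X^t=(X_{t+s}-X_t)_{s\ge0}$. We say that $\tau$ \emph{factors at time
$t$} through an $\cF_t$-measurable variable $Y$ if there is a measurable function $G$
such that
\begin{equation}\label{factor}
\tau=G(Y,X^t)\quad\text{a.s.\ on }\{\tau>t\}.
\end{equation}
Thus $Y$ is all that is carried across time $t$. Nothing is assumed about the
computation before or after that time.

\pt{3} Since $\R^k$ is Borel isomorphic to $\R$, a count of real variables requires
some regularity. We call an $\R^k$-valued $Y$ \emph{regular} if, for all
$h_1,\dots,h_d\in C_c^\infty((0,t);\R^n)$, the random field
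$z\mapsto Y(X+\sum_iz_ih_i)$ on $\R^d$ has a $C^1$ modification. For example,
solutions of
\begin{equation}\label{rec}
dY_t=\beta(t,Y_t)\,dt+\sigma(t,Y_t)\,dX_t
\end{equation}
with smooth coefficients having bounded derivatives are regular, because they depend
differentiably on parameters \cite{Ku}. The first entry time of $(t,Y_t)$ into a
closed set factors through $Y_t$ at every time $t$. The \emph{dimension} of a
stopping time is the least $k$ such that at every $t>0$ it factors through a regular
$\R^k$-valued variable. It is infinite if there is no such $k$.

\pt{4} An \emph{$M$-state detector} reads the path in blocks of some length
$\Delta>0$. Its memory takes $M$ values, one of which means `stop'. It starts from a
fixed value and evolves by
\begin{equation}
Y_{k+1}=F_k\big(Y_k,(X^{k\Delta}_s)_{0\le s\le\Delta}\big),
\end{equation}
where the maps $F_k$ are measurable. The alarm is raised at the first time $k\Delta$
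at which $Y_k$ equals `stop'. This stopping time factors through $Y_k$ at time
$k\Delta$. Let $M(\eps)$ be the least $M$ for which some $M$-state detector, with any
$\Delta$, has excess at most $\eps$. Randomising the maps $F_k$ would not lower
$M(\eps)$, since the risk is an average over the randomisation.

\section{Measure change}

Here we rewrite the problem under Wiener measure. The reduction is the one used in
\cite{EP} and \cite{EMP}, with a function of the drift in place of a finite vector.

\pt{1} Put $w(a)=e^{\eta|a|^2}$ and $\kappa=\lambda/c$. Let $\BB=L^1(w\,d\nu)$, with
norm $\|\cdot\|$, and write
\[
\la f,\ph\ra=\int f\ph\,d\nu,\qquad g(\ph)=\la1,\ph\ra-\kappa .
\]
The state space $E\subset\BB$ consists of the Borel functions satisfying
$0\le\ph(a)\le Ae^{A|a|}$ for some $A$. Let $L_t(a)=\exp(a\cdot X_t-|a|^2t/2)$. For
$\ph\in E$ define
\begin{equation}\label{flow}
\Phi_t(a)=\lambda\int_0^te^{\lambda(t-s)}\frac{L_t(a)}{L_s(a)}\,ds,\qquad
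\Phi^\ph_t=e^{\lambda t}L_t\,\ph+\Phi_t .
\end{equation}
These expressions make sense for every path $\omega$, and we write $\Phi_t(\omega)$
when the path matters. If $|\omega|\le A$ on $[0,t]$, then
\begin{equation}\label{bound}
\Phi_t(\omega)(a)\le(e^{\lambda t}-1)\,e^{2A|a|}.
\end{equation}
By \eqref{prior} and dominated convergence, $\Phi^\ph_t(\omega)$ stays in $E$ and is
continuous in $(t,\omega)$. It has the flow property
$\Phi^\ph_{t+s}=\Phi^{\psi}_s(X^t)$ with $\psi=\Phi^\ph_t$. By It\^o's formula,
\begin{equation}\label{sde}
d\Phi^\ph_t(a)=\lambda\big(1+\Phi^\ph_t(a)\big)\,dt+\Phi^\ph_t(a)\,a\cdot dX_t .
\end{equation}

\pt{2} Define
\begin{equation}
J(\ph,\tau)=\EE\int_0^\tau e^{-\lambda t}g(\Phi^\ph_t)\,dt,\qquad
\hat V(\ph)=\inf_\tau J(\ph,\tau)\in[-1/c,0].
\end{equation}
Let $C=\{\hat V<0\}$ and $D=\{\hat V=0\}$, and let $\tau_\ph$ be the first entry time
of $\Phi^\ph$ into $D$. Since $\EE[L_t(a);\tau>t]=\PP^a(\tau>t)$, we have
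\begin{equation}\label{affine}
J(\ph,\tau)=J(0,\tau)+\int\ph(a)\,\EE^a\tau\;\nu(da).
\end{equation}

\stmt{Proposition 1} \emph{We have $\cR(\tau)=1+cJ(0,\tau)$. The function $\hat V$ is
continuous, and
\begin{equation}\label{sub}
S_t=\int_0^te^{-\lambda s}g(\Phi^\ph_s)\,ds+e^{-\lambda t}\hat V(\Phi^\ph_t)
\end{equation}
is a submartingale, and a martingale up to $\tau_\ph$. Moreover
$\hat V(\ph)=J(\ph,\tau_\ph)$.}

\stmt{Proof} Conditioning on $(\theta,Z)$ and using Girsanov's theorem gives
\[
\PP_\nu(\tau<\theta)=\EE e^{-\lambda\tau},\qquad
\PP_\nu(\theta\le t<\tau)=e^{-\lambda t}\,\EE[\la1,\Phi_t\ra;\tau>t].
\]
Integrating the second identity over $t$ proves the first claim.

Let $\hat V_T$ be the infimum over $\tau\le T$. It is $T$-Lipschitz by
\eqref{affine}. Since $g\ge-\kappa$, we have $0\le\hat V_T-\hat V\le e^{-\lambda T}/c$,
so $\hat V$ is continuous. We use the standard finite-horizon theorem for a continuous
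cost process with integrable supremum \cite[Chapter I]{PS}. It says that \eqref{sub},
with $\hat V_{T-t}$ in place of $\hat V$, is a submartingale, and a martingale up to
the first time at which $\hat V_{T-t}(\Phi^\ph_t)=0$. By uniform convergence these
times increase to $\tau_\ph$ as $T\to\infty$, and both properties pass to the limit.
The last claim follows by letting $t\to\infty$ in
$\hat V(\ph)=\EE S_{t\wedge\tau_\ph}$. \done

\section{Properties of the optimal stopping boundary}

In this section we locate the stopping set, bound its slopes, and estimate the cost
of stopping away from its boundary.

\pt{1} We begin with sufficient conditions for continuing and for stopping. A
comparison similar to part (ii) appears in \cite{EV}.

\stmt{Proposition 2} \emph{Let $\ph\in E$ and $R>0$.}

(i) \emph{If $g(\ph)<0$, or if $g(\ph)=0$ and $\int a\,\ph(a)\,\nu(da)\ne0$, then
$\ph\in C$.}

(ii) \emph{If $\int_{|a|\le R}\ph\,d\nu\ge b_R:=4\kappa+8R^2/c$, then $\ph\in D$.}

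\stmt{Proof} (i) In the first case $J(\ph,s)<0$ for small constant $s$. In the second
case put $v=\int a\ph\,d\nu$. Since $\EE|L_s(a)-1|\le|a|\sqrt s$, dominated
convergence gives $\EE|g(\Phi^\ph_s)-v\cdot X_s|=o(\sqrt s)$. Take $\tau=2s$ if
$v\cdot X_s<0$ and $\tau=s$ otherwise. Then
$J(\ph,\tau)=-s\,\EE(v\cdot X_s)^-+o(s^{3/2})$, which is negative for small $s$.

(ii) By \eqref{sde}, the process $r_t=\int_{|a|\le R}\Phi^\ph_t\,d\nu$ has
non-negative drift and $d\la r\ra_t\le R^2r_t^2\,dt$. Let $b=b_R$ and
$f(r)=-((b-r)^+)^2/(2R^2b)$. By It\^o's formula, the drift of
$e^{-\lambda t}f(r_t)+\int_0^te^{-\lambda s}(r_s-\kappa)\,ds$ is at least
\[
e^{-\lambda t}\Big(\frac{r_t}2-\kappa+\frac{\lambda((b-r_t)^+)^2}{2R^2b}\Big).
\]
This is non-negative if $r_t\ge2\kappa$. Otherwise $r_t\le b/2$, and the last term in
the bracket is at least $\lambda b/(8R^2)\ge\kappa$. Since $f\le0=f(r_0)$ and
$g(\Phi^\ph_s)\ge r_s-\kappa$, it follows that $J(\ph,\tau)\ge0$ for all $\tau$. \done

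\pt{2} Next we fix a path which forces the observer to stop, and along which waiting
in $D$ always has a positive cost.

\stmt{Proposition 3} \emph{There exist $R>0$, a time $T_0\in(0,\min(1,\eta/2)]$ and a
path $\gamma$ on $[0,T_0]$ such that $\int_{|a|\le R}\Phi_{T_0}(\gamma)\,d\nu>b_R$,
and $g(\Phi_s(\gamma))>0$ whenever $\Phi_s(\gamma)\in D$.}

\stmt{Proof} Choose $a_*\ne0$ in the support of $\nu$ and let $R=2|a_*|$. Let
$\gamma=0$ on $[0,t_1]$, where $0<t_1<\min(1,\eta/2)$ and $e^{\lambda t_1}-1<\kappa$.
By \eqref{bound} we have $g(\Phi_s(\gamma))<0$ on this interval. Put
$\ph_x(a)=\Phi_{t_1}(\gamma)(a)\,e^{x\,a\cdot a_*}$, and choose $x_1>0$ with
$\int_{|a|\le R}\ph_{x_1}d\nu>b_R$.

The function $x\mapsto g(\ph_x)$ is convex and negative at $0$, so its derivative is
positive at any positive zero. By Proposition 2(i), the compact curve
$\{\ph_x:0\le x\le x_1\}$ is therefore disjoint from $D\cap\{g\le0\}$, which is closed
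in $E$. Now let $\gamma$ move linearly to $x_1a_*$ during $[t_1,T_0]$. As
$T_0\downarrow t_1$, the states $\Phi_s(\gamma)$ on this interval approach the curve
uniformly, and $\Phi_{T_0}(\gamma)\to\ph_{x_1}$. Any $T_0$ close enough to $t_1$ will
do. \done

\pt{3} The following Harnack inequality is the main estimate. It is uniform in the
starting point, even though the means being compared may be arbitrarily small. The
proof uses the exponential test function familiar from BMO martingales. Note that
$\EE\tau_\psi>0$ for $\psi\in C$, because $C$ is open in $E$.

\stmt{Proposition 4} \emph{There is a constant $H$ such that for every $\psi\in C$ the
means $\EE^a\tau_\psi$ are finite and $q_\psi(a):=\EE^a\tau_\psi/\EE\tau_\psi$
satisfies}
\begin{equation}\label{harnack}
\frac1{H(1+|a|^2)}\le q_\psi(a)\le He^{3\eta|a|^2/4}\qquad(a\in\R^n).
\end{equation}

\stmt{Proof} Let $Q$ be the open set of paths on $[0,T_0]$ for which
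$\int_{|a|\le R}\Phi_{T_0}\,d\nu>b_R$. It contains $\gamma$, so $p=\PP(Q)>0$. By the
Cauchy--Schwarz inequality, $\PP^a(Q)\ge p^2e^{-T_0|a|^2}$. If the increments over an
interval of length $T_0$ lie in $Q$, then the state at the end of that interval is in
$D$, whatever it was at the start. Using successive intervals we get
\begin{equation}\label{K}
\EE^a\tau_\ph\le K(a):=T_0\,p^{-2}e^{T_0|a|^2}\qquad(\ph\in E).
\end{equation}

Fix $a,a'\in\R^n$ and write $\tau=\tau_\psi$. Let
$U_t=\EE^{a'}[(\tau-t)^+\,|\,\cF_t]$. By martingale representation,
$dU_t=-dt+z_t\cdot(dX_t-a'dt)$ for $t<\tau$. Put $k=1+|a-a'|^2$ and
$f(x)=1-e^{-kx}$. Under $\PP^a$ the drift of $f(U_t)$ before $\tau$ equals
\[
ke^{-kU_t}\Big(-1+z_t\cdot(a-a')-\frac k2|z_t|^2\Big)\le-\frac k2\,e^{-kU_t}.
\]
Let $\sigma=\tau\wedge\inf\{t:U_t\ge1/k\}$. The drift is at most $-k/(2e)$ before
$\sigma$, and $f(U_\sigma)\ge1/2$ on $\{\sigma<\tau\}$. Stopping at $\sigma\wedge T$
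and letting $T\to\infty$ gives
\[
kU_0\ge f(U_0)\ge\tfrac12\,\PP^a(\sigma<\tau)+\tfrac k{2e}\,\EE^a\sigma .
\]
By \eqref{K} and the strong Markov property,
$\EE^a\tau\le\EE^a\sigma+K(a)\,\PP^a(\sigma<\tau)$. Hence
\[
\EE^a\tau\le\big(2e+2(1+|a-a'|^2)K(a)\big)\,\EE^{a'}\tau .
\]
Apply this to the pairs $(a,0)$ and $(0,a)$, and recall that $T_0\le\eta/2$. \done

\pt{4} We measure the signed distance to the boundary by a ratio of Gittins type. For
$\psi\in C$ let
\begin{equation}\label{Gamma}
A_\psi(\ph)=\frac{J(\ph,\tau_\psi)}{\EE\tau_\psi}=\la q_\psi,\ph\ra-r_\psi,\qquad
\Gamma(\ph)=\inf_{\psi\in C}A_\psi(\ph).
\end{equation}
Here $0<r_\psi\le\kappa$, because $J(0,\tau_\psi)\le\hat V(\psi)<0$ and $g\ge-\kappa$.
If $\ph\in C$ then $A_\ph(\ph)<0$, while every $A_\psi$ is non-negative on $D$. Thus
$C=\{\Gamma<0\}$. Also
\begin{equation}\label{slope}
\inf_{\psi\in C}\la q_\psi,\ph-\ph'\ra\le\Gamma(\ph)-\Gamma(\ph')\le H\|\ph-\ph'\| .
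\end{equation}
Since $r\,\Phi_{T_0}(\gamma)\in D$ for some $r<1$, the lower bounds in
\eqref{harnack} and \eqref{slope} give
\begin{equation}\label{end}
\Gamma(\Phi_{T_0}(\gamma))>0 .
\end{equation}

\stmt{Proposition 5} \emph{There is $k_0>0$ such that $-\hat V\ge k_0\Gamma^2$ on $C$.
Moreover every stopping time satisfies $\cR(\tau)-V\ge c\,\EE\varrho_\tau$, where
\begin{equation}\label{regret}
\varrho_u=-e^{-\lambda u}\hat V(\Phi_u)
+\int_0^ue^{-\lambda s}g(\Phi_s)\,I(\Gamma(\Phi_s)>0)\,ds
\end{equation}
and both terms on the right are non-negative.}

\stmt{Proof} Let $\ph\in C$, $\tau=\tau_\ph$ and $\beta=\EE e^{-\lambda\tau}$. By
\eqref{sde}, $e^{-\lambda t}(1+\Phi^\ph_t(a))$ is a non-negative local martingale.
Since $\Phi^\ph_\tau\in D$, for each $\psi\in C$ we obtain
\[
0\le\EE\big[e^{-\lambda\tau}A_\psi(\Phi^\ph_\tau)\big]
\le A_\psi(\ph)+(1-\beta)\big(\la q_\psi,1\ra+r_\psi\big).
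\]
As $1-\beta\le\lambda\,\EE\tau$, this yields
\begin{equation}\label{hopf}
\EE\tau_\ph\ge\frac{|\Gamma(\ph)|}{\lambda(H\|1\|+\kappa)} .
\end{equation}
Now take $\psi=\ph+s$ with the constant $s=|\Gamma(\ph)|/(2H\|1\|)$. By \eqref{slope}
we have $\Gamma(\psi)\le\Gamma(\ph)/2<0$. By \eqref{affine},
\[
\hat V(\ph)\le J(\ph,\tau_\psi)=\hat V(\psi)-s\,\la q_\psi,1\ra\,\EE\tau_\psi .
\]
The first claim follows from \eqref{harnack} and from \eqref{hopf} applied to $\psi$.

For the second claim, consider \eqref{sub} with $\ph=0$. On the open set of times
where $\Gamma(\Phi_s)>0$ we have $dS_s=e^{-\lambda s}g(\Phi_s)\,ds$, and $g\ge0$ there
by Proposition 2(i). The increasing part of $S$ is thus at least the integral in
\eqref{regret}. Optional sampling gives $J(0,\tau)-\hat V(0)\ge\EE\varrho_\tau$ for
bounded $\tau$. In general, apply this to $\tau\wedge T$ and use Fatou's lemma. \done

\section{Hypoellipticity}

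This section shows that the past can move the posterior in essentially any direction,
and that suitable futures detect $d$ such movements separately.

\pt{1} For $h\in C_c^\infty((0,t);\R^n)$, the derivative of
$\omega\mapsto\Phi_t(\omega)\in\BB$ in the direction $h$ is
\begin{equation}\label{der}
\partial_h\Phi_t(\omega)(a)=-\lambda\int_0^ta\cdot h_s\,
e^{\lambda(t-s)+a\cdot(\omega_t-\omega_s)-|a|^2(t-s)/2}\,ds .
\end{equation}
It is continuous in $(t,\omega)$. For the priors of \cite{EMP}, Proposition 3 and
Corollary 12 of that paper show that Lie brackets isolate each coordinate of $\Phi$.
We need a version that allows infinitely many coordinates. We state it as density of
the range of \eqref{der}, which is the form non-degeneracy takes in the
infinite-dimensional Malliavin calculus (cf.\ \cite{Oc}).

\stmt{Proposition 6} \emph{For every $t>0$ there is a path $\omega^0$ with
$|\omega^0|\le1/2$ such that the functions $\partial_h\Phi_t(\omega^0)$, for
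$h\in C_c^\infty((0,t);\R^n)$, are dense in $\BB$.}

\stmt{Proof} Take a dense sequence $(y_k)$ in $\R^n$, and let $u_k\in(0,t/2)$ decrease
to $0$ so fast that $u_k|y_k|\le2^{-k}$ for $k\ge1$. By linear interpolation there is
a path with $|\omega^0|\le1/2$ that vanishes outside $(t/2,t)$ and satisfies
$\omega^0_{t/2+u_k}=u_ky_k$.

Suppose that a function $\ell$, with $\ell/w$ bounded, annihilates every
$\partial_h\Phi_t(\omega^0)$. By \eqref{prior}, the function
\[
F(u,x)=\int a\,e^{-a\cdot x-|a|^2(t/2-u)/2}\,\ell(a)\,\nu(da)
\]
is real analytic for $u<t/2$ and $x\in\R^n$. By \eqref{der},
$F(u_k,u_ky_k)=0$ for all $k$.

If a component of $F$ were not identically zero, let $P$ be its lowest non-zero
homogeneous Taylor polynomial at $(0,0)$, of degree $j$ say. For bounded $y$, that
component at $(u,uy)$ equals $u^jP(1,y)+O(u^{j+1})$. Letting $y_k\to y$ along a
subsequence gives $P(1,y)=0$ for every $y$, so $P=0$, a contradiction.

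Thus $F=0$. Uniqueness of Laplace transforms gives $a\,\ell(a)=0$ for $\nu$-almost
every $a$, and hence $\ell=0$. The claim follows from the Hahn--Banach theorem. \done

\pt{2} For a path $\omega$ on $[0,t]$ and a path $\xi$ on $[0,\infty)$, let
$\omega\oplus\xi$ be the path that follows $\omega$ until time $t$ and then has the
increments of $\xi$.

\stmt{Proposition 7} \emph{Let $1\le d\le N$ be finite. There exist a compact interval
$I\subset(0,1)$ of positive length, functions
$h_1,\dots,h_d\in C_c^\infty((0,\min I);\R^n)$ and constants $\delta_0,p_0\in(0,1)$
with the following property. For each $t\in I$ there are a convex open set $O$ of
paths on $[0,t]$ and sets $O_1,\dots,O_d$ of paths on $[0,\infty)$, all of Wiener
measure at least $p_0$, such that the following hold with $W=[2t,2t+T_0]$.}

(i) \emph{Let $\omega\in O$ and $\xi\in O_j$. Then $\omega\oplus\xi$ is bounded on
$[0,2t+T_0]$ by a fixed constant. Along this path, $\Gamma(\Phi_s)\le-\delta_0$ for
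$s\le2t$, and $\Gamma(\Phi_{2t+T_0})\ge\delta_0$. Also $g(\Phi_s)\ge\delta_0$ whenever
$s\in W$ and $\Gamma(\Phi_s)>0$.}

(ii) \emph{Let $\omega,\tilde\omega\in O$ with $\omega-\tilde\omega=\sum_iv_ih_i$, and
let $|v_j|=\max_i|v_i|$. Then for all $\xi\in O_j$ and $s\in W$,}
\begin{equation}\label{sep}
\big|\Gamma(\Phi_s(\omega\oplus\xi))-\Gamma(\Phi_s(\tilde\omega\oplus\xi))\big|
\ge\delta_0\max_i|v_i| .
\end{equation}

\stmt{Proof} 1.\ \emph{Test functions.} Choose distinct points $a_1,\dots,a_d$ in the
support of $\nu$. Put $R_0=1+\max_i|a_i|$ and $A_0=1+\max_s|\gamma_s|$. Let
$\mathcal M$ be the family of functions
\[
\mu(a)=q_\psi(a)\,e^{\lambda u+a\cdot x-|a|^2u/2}
\qquad(\psi\in C,\ 0\le u\le2,\ |x|\le A_0+1).
\]
By \eqref{harnack} there are constants $0<k_1\le K_1$ such that $k_1\le\mu\le K_1$ on
$\{|a|\le R_0\}$ for all $\mu\in\mathcal M$. Let $B_i$ be the open ball with centre
$a_i$ and radius $m^{-1/2}$. Fix $m\ge1$ so large that
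\[
e^{-m|a-a_j|^2/2}\le k_1/(8dK_1)\qquad(a\in B_i,\ j\ne i).
\]
Define
\[
f_i(a)=\frac{1_{B_i}(a)\,e^{-m|a|^2/2}}{\nu(B_i)},\qquad
\ell_j^\mu(a)=\mu(a)\,e^{m\,a\cdot a_j-m|a_j|^2/2}.
\]
Then $\la\ell_j^\mu,f_i\ra$ is the $\nu$-average of $\mu(a)e^{-m|a-a_j|^2/2}$ over
$B_i$. Hence, for all $\mu\in\mathcal M$,
\begin{equation}\label{dom}
\la\ell_j^\mu,f_j\ra\ge k_1/2,\qquad
0\le\la\ell_j^\mu,f_i\ra\le k_1/(8d)\quad(i\ne j).
\end{equation}
By \eqref{harnack} there is also a constant $K_2$ with $\ell_j^\mu\le K_2w$ for all
$j$ and $\mu$. None of these choices depends on $t$.

2.\ \emph{Futures.} Recall \eqref{end}, Proposition 3 and the fact that $\Gamma(0)<0$.
By continuity and compactness there are $r_0>0$ and $\delta_0\in(0,1)$, with
$\delta_0\le k_1/4$, such that the following hold in $E$:
\begin{itemize}
\item[(a)] $\Gamma\le-\delta_0$ within distance $r_0$ of $0$;
\item[(b)] $\Gamma\ge\delta_0$ within distance $r_0$ of $\Phi_{T_0}(\gamma)$;
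\item[(c)] $\Gamma>0$ implies $g\ge\delta_0$ within distance $r_0$ of
$\{\Phi_s(\gamma):0\le s\le T_0\}$.
\end{itemize}
Choose $r\in(0,1)$ so that $\|\Phi_s(\gamma')-\Phi_s(\gamma)\|\le r_0/2$ on $[0,T_0]$
whenever $|\gamma'-\gamma|<r$ on $[0,T_0]$. Let $O_j$ consist of the paths $\xi$ with
\[
|\xi_s-(s/t)\,ma_j|<1\quad(0\le s\le t),\qquad
|\xi_{t+s}-\xi_t-\gamma_s|<r\quad(0\le s\le T_0).
\]
If $|\omega|\le1$ and $\xi\in O_j$, then $\omega\oplus\xi$ is bounded by $A=2+mR_0$ on
$[0,2t]$. By \eqref{flow} and \eqref{bound}, the function
\[
(e^{2\lambda t}-1)\,e^{\lambda+(2A+A_0)|a|}
\]
dominates $\Phi_s$ for $s\le2t$, and it also dominates the contribution of
$\Phi_{2t}$ to $\Phi_s$ for $s\in W$. Fix $t_0\in(0,1)$ so small that its norm is less
than $r_0/2$ for all $t$ near $t_0$. For such $t$, statement (i) follows from
(a)--(c) whenever $|\omega|\le1$.

3.\ \emph{Pasts.} Apply Proposition 6 at time $t_0$, and use the continuity of
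\eqref{der}. We obtain $h_1,\dots,h_d$, a small interval $I$ around $t_0$ and a radius
$r'\in(0,1/2)$ such that
\begin{equation}\label{approx}
\|\partial_{h_i}\Phi_t(\omega)-f_i\|\le k_1/(8dK_2)
\end{equation}
for $t\in I$ and $\omega\in O:=\{\omega:|\omega-\omega^0|<r'\text{ on }[0,t]\}$. The
Wiener measures of the tubes $O$ and $O_j$ are bounded below uniformly in $t\in I$.

4.\ \emph{Separation.} In (ii) we may assume that $v_j\ge0$. Put $u=s-t$ and
$x=\xi_u-ma_j$, so that $0\le u\le2$ and $|x|\le A_0+1$. By the flow property, for
each $\psi\in C$ there is $\mu\in\mathcal M$ with
\[
\big\la q_\psi,\Phi_s(\omega\oplus\xi)-\Phi_s(\tilde\omega\oplus\xi)\big\ra
=e^{m|a_j|^2/2}\,\big\la\ell_j^\mu,\Phi_t(\omega)-\Phi_t(\tilde\omega)\big\ra .
\]
Integrate along the segment from $\tilde\omega$ to $\omega$, which lies in $O$. By
\eqref{dom} and \eqref{approx}, the last pairing is at least
$v_j(k_1/2-k_1/8-k_1/8)\ge\delta_0v_j$. Now \eqref{sep} follows from \eqref{slope}.
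\done

\section{Lower bounds}

In this section we turn Proposition 7 into lower bounds on memory. Fix a finite $d$
with $1\le d\le N$, and keep the notation of that proposition. Since $O$ is open,
\eqref{sep} shows that $h_1,\dots,h_d$ are linearly independent. Under $\PP$ the past
$\omega$ and the future $\xi=X^t$ are independent Brownian paths.

\pt{1} We first consider rules that are exactly optimal.

\stmt{Theorem 8} \emph{If $\cR(\tau)=V$ and $\tau$ factors at some time $t\in I$
through a regular $\R^k$-valued variable $Y$, then $k\ge d$.}

\stmt{Proof} By Proposition 5 we have $\varrho_\tau=0$ a.s. Consider a path
$\omega\oplus\xi$ with $\omega\in O$, $\xi\in O_j$ and $\varrho_\tau=0$. The first term
of \eqref{regret} vanishes, so $\Gamma(\Phi_\tau)\ge0$ if $\tau<\infty$. The second term
vanishes too, so by Proposition 7(i) there is no time $s\le\tau$ in $W$ with
$\Gamma(\Phi_s)>0$. Therefore $\tau\in W$ and $\Gamma(\Phi_\tau)=0$.

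By \eqref{factor} and Fubini's theorem we can fix $\xi_j\in O_j$, $1\le j\le d$, and a
subset $O'$ of full measure in $O$, such that
\[
s_j:=G(Y(\omega),\xi_j)\in W,\qquad\Gamma(\Phi_{s_j}(\omega\oplus\xi_j))=0
\qquad(\omega\in O',\ 1\le j\le d).
\]
Suppose that two paths in $O'$ differ by $\sum_iv_ih_i$ and give the same value of
$Y$. Then they give the same times $s_j$, and \eqref{sep} forces $v=0$.

By the Cameron--Martin theorem, Fubini's theorem and regularity, there are
$\omega\in O$ and a $C^1$ map $y:\R^d\to\R^k$ with the following property. For almost
every $z$ near $0$, the path $\omega+\sum_iz_ih_i$ lies in $O'$ and the value of $Y$ on
it is $y(z)$. Thus $y$ is injective on a subset of full measure of an open set in
$\R^d$.

Suppose that $k<d$, and take a point of this open set where the rank of $y$ is
maximal. By the constant rank theorem there are local $C^1$ coordinates in which $y$
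does not depend on the last coordinate. By Fubini's theorem, some line in that
direction contains two points of the subset of full measure. This contradicts
injectivity. \done

\pt{2} The next result applies to approximate rules and assumes no regularity.

\stmt{Theorem 9} \emph{For every $\alpha\in(0,1/2)$ there is $k_\alpha>0$ with the
following property. If $\tau$ has excess at most $\eps$ and factors at some time
$t\in I$ through a variable with $M$ values, then
\begin{equation}\label{lower}
M\ge k_\alpha\,\eps^{-\alpha d}.
\end{equation}
Moreover $M(\eps)\ge k_\alpha\,\eps^{-\alpha d}$ for all small $\eps$.}

\stmt{Proof} 1.\ Restrict each $O_j$ to paths whose $\alpha$-H\"older constant on
$[t,t+T_0]$ is at most a large fixed number. After halving $p_0$, the measures of these
sets are still at least $p_0$. By \eqref{flow}, \eqref{prior} and \eqref{slope}, the
function $s\mapsto\Gamma(\Phi_s(\omega\oplus\xi))$ is then $\alpha$-H\"older on $W$,
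uniformly in $\omega\in O$, $\xi\in O_j$ and $t\in I$.

For $0<\delta\le\delta_0$, call the pair $(\omega,\xi)$ \emph{successful} if
$\tau\in W$ and $|\Gamma(\Phi_\tau)|\le\delta$. We claim that there is a constant
$k_2>0$ such that
\begin{equation}\label{fail}
\varrho_\tau\ge k_2\,\delta^{1/\alpha}\quad\text{for every unsuccessful pair in }
O\times O_j .
\end{equation}
By Proposition 7(i) there are two cases. In the first, $\tau\le2t+T_0$ and
$\Gamma(\Phi_\tau)\le-\delta$. Then Proposition 5 gives
$\varrho_\tau\ge e^{-3\lambda}k_0\delta^2$, and $\delta^2\ge\delta^{1/\alpha}$. In the
second, $\Gamma(\Phi_u)\ge\delta$ at some $u\in W$ with $u\le\tau$. Since
$\Gamma(\Phi_{2t})<0$, H\"older continuity shows that $\Gamma(\Phi_s)>0$ on a
subinterval of $W$ ending at $u$, whose length is at least a constant times
$\delta^{1/\alpha}$. On this subinterval $g\ge\delta_0$, which proves \eqref{fail}.

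2.\ Define $\delta$ by $\delta^{1/\alpha}=2d\,\eps/(c\,k_2\,p_0^2)$. If
$\delta>\delta_0$, then $\eps$ is bounded below and \eqref{lower} holds with a small
$k_\alpha$. So assume that $\delta\le\delta_0$.

Draw $\omega,\xi_1,\dots,\xi_d$ independently from Wiener measure conditioned on
$O,O_1,\dots,O_d$ respectively. By Proposition 5, \eqref{fail} and Markov's inequality,
each pair $(\omega,\xi_j)$ is unsuccessful with probability at most $1/(2d)$. We can
therefore fix $\xi_1,\dots,\xi_d$ and a set $O'\subset O$ with $\PP(O')\ge p_0/2$, such
that for $\omega\in O'$ all $d$ pairs are successful and satisfy \eqref{factor}.

On $O'$ the vector $(\tau(\omega\oplus\xi_j))_{j\le d}\in W^d$ takes at most $M$
values. Hence $O'$ is covered by $M$ sets of the form
\[
\Lambda=\big\{\omega\in O:\ |\Gamma(\Phi_{s_j}(\omega\oplus\xi_j))|\le\delta
\text{ for }1\le j\le d\big\},\qquad s_1,\dots,s_d\in W.
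\]

3.\ Decompose the Brownian past as $\omega=\omega^\perp+\sum_i\zeta_ih_i$. Here $\zeta$
is a non-degenerate Gaussian vector, independent of $\omega^\perp$, whose law depends
only on $h_1,\dots,h_d$. For fixed $\omega^\perp$, inequality \eqref{sep} confines
$\{\zeta:\omega\in\Lambda\}$ to a cube of side $2\delta/\delta_0$. Thus
$\PP(\Lambda)\le K_3\delta^d$ for a constant $K_3$. It follows that
$MK_3\delta^d\ge p_0/2$, which is \eqref{lower}.

4.\ Finally, consider an $M$-state detector with excess at most $\eps$. If $\Delta$ is
at most the length $|I|$ of $I$, then some $k\Delta$ lies in $I$ and \eqref{lower}
applies. If $\Delta>|I|$, take any $t\in I$. The vector of stopping times in step 2
then takes at most $(1+T_0/|I|)^d$ values, whether or not $\tau$ factors at $t$. So
\eqref{lower} holds with this constant in place of $M$, which is impossible for small
$\eps$. \done

\section{Upper bounds}

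In this section we construct detectors with few states, and then collect the answer
to the question posed in Section 1.

\pt{1} We use a device going back to Minty \cite{Mi} and to Dudley's approximation of
convex bodies \cite{Du}. Let $f$ be concave, with supergradients $p$ at $x$ and $p'$ at
$x'$. Then
\begin{equation}\label{minty}
0\le f(x)+p\cdot(x'-x)-f(x')\le(p-p')\cdot(x'-x)\le\tfrac14\,|(x'-p')-(x-p)|^2 .
\end{equation}
Suppose that $x$ is a bounded random vector and that $x-p(x)$ stays in a set of
diameter $h$. By \eqref{minty}, a single affine majorant of $f$ is within $h^2/4$ of
$f$ at all values of $x$. Consequently
\begin{equation}\label{merge}
f(\EE x)\le\EE f(x)+h^2/4 .
\end{equation}

\stmt{Theorem 10} \emph{As $\eps\downarrow0$, we have $M(\eps)\le\eps^{-N-o(1)}$ if
$N<\infty$. If $\nu$ has bounded support, then $\log M(\eps)=O(\log^{n+1}(1/\eps))$.
Under \eqref{prior} alone, $\log M(\eps)=O(\log^{2n+1}(1/\eps))$.}

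\stmt{Proof} 1.\ Let $\nu$ have $N<\infty$ atoms $a_i$, with $|a_i|\le R$. In this step
an atom at $0$ is allowed. Use the coordinates $x_i=\nu(\{a_i\})\,\ph(a_i)$, and let
$T$ be a multiple of $\Delta$. For $k<T/\Delta$, let $Q_k(\ph)$ be the infimum of
$J(\ph,\tau)$ over stopping times with values in $\{\Delta,2\Delta,\dots,T-k\Delta\}$.
Put $Q_{T/\Delta}=0$. Dynamic programming gives
\begin{equation}\label{dp}
Q_k(\ph)=J(\ph,\Delta)+e^{-\lambda\Delta}\,\EE\min\{0,Q_{k+1}(\Phi^\ph_\Delta)\}.
\end{equation}
By \eqref{affine}, $Q_k$ extends to a concave function of $x\in\R^N$ with
supergradients in $[0,T]^N$. Let $p_k(x)$ be the supergradient of least norm. If
$Q_k(\ph)<0$, then $\ph\in C$, so $x-p_k(x)\in[-T,b_R]^N$ by Proposition 2(ii).
Partition this cube into cells of diameter at most $\Delta$. The memory states are
these cells together with `stop', so that
\begin{equation}\label{count}
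M\le1+\big(1+\sqrt N\,(b_R+T)/\Delta\big)^N .
\end{equation}

The detector is defined inductively. It stops at once if $Q_0(0)\ge0$. Given $Y_k$, put
$\bar\ph_k=\EE[\Phi_{k\Delta}\,|\,Y_k]$. If the detector has not stopped, it reads the
next block and forms $\ph'=\Phi^{\bar\ph_k}_\Delta(X^{k\Delta})$, with coordinates
$x'$. It stops if $Q_{k+1}(\ph')\ge0$. Otherwise $Y_{k+1}$ is the cell containing
$x'-p_{k+1}(x')$. Let $\tau\le T$ be the resulting stopping time.

The flow is affine and the block is independent of the past. Hence
$\bar\ph_{k+1}=\EE[\ph'\,|\,Y_{k+1}]$ on $\{\tau>(k+1)\Delta\}$, and
\[
J(0,\tau)=\sum_ke^{-\lambda k\Delta}\,\EE[J(\bar\ph_k,\Delta);\tau>k\Delta].
\]
Put $v_k=e^{-\lambda k\Delta}\,\EE[Q_k(\bar\ph_k);\tau>k\Delta]$. By \eqref{dp}, and by
\eqref{merge} applied in each cell, the $k$-th term of this sum is at most
$v_k-v_{k+1}+\Delta^2/4$. Therefore
\[
J(0,\tau)\le\min\{0,Q_0(0)\}+T\Delta/4 .
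\]
Rounding an optimal stopping time up to the grid adds at most $c\Delta$ to its risk,
and cutting it off at $T$ adds at most $e^{-\lambda T}$. Thus
\[
\cR(\tau)-V\le e^{-\lambda T}+c\Delta+cT\Delta/4 .
\]
Write $L=\log(1/\eps)$. We can choose $T\asymp L$ with $e^{-\lambda T}\le\eps/8$, and
$\Delta\asymp\eps/L$, so that the right-hand side is at most $\eps/2$. These choices
depend only on $\eps$, $\lambda$ and $c$. Now \eqref{count} gives the first claim.

2.\ For a general prior, let $\nu_R$ be $\nu$ conditioned on $\{|a|\le R\}$. By
Carath\'eodory's theorem there is a probability measure $\nu'$ on this ball, with at
most $(m+1)^n$ atoms, whose moments up to order $m$ agree with those of $\nu_R$. We
have $\EE L_u(a)L_u(a')=e^{u\,a\cdot a'}$. Hence, for $u\le T$ and $m\ge e^2TR^2$,
\[
\EE\Big(\int L_u\,d(\nu_R-\nu')\Big)^2\le4\sum_{k>m}\frac{(TR^2)^k}{k!}\le4e^{-m}.
\]
By Proposition 1 and \eqref{flow}, the risks of any $\tau\le T$ under $\nu$ and under
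$\nu'$ therefore differ by at most
\[
2cT\big(\nu(|a|>R)+e^{-m/2}\big).
\]
For bounded support, this is at most $\eps/8$ with $R$ fixed and a suitable $m=O(L)$.
Under \eqref{prior} the same holds with $R^2=O(L)$ and $m=O(L^2)$.

Cutting off an optimal rule for $\nu$ at $T$ shows that the least risk under $\nu'$ is
at most $V+\eps/4$. The detector of step 1, built for $\nu'$, thus has excess at most
$7\eps/8$ under $\nu$. By \eqref{count} it satisfies $\log M=O(m^nL)$. \done

\stmt{Remark 11} The exponent in \eqref{lower} is best possible when $d=N<\infty$. Use
the optimal rule until time $t$. If it has not stopped, retain only the cell of
diameter $h$ that contains $x-p$, where $x$ represents $\ph=\Phi_t$ and
$p=(\EE^{a_i}\tau_\ph)_{i\le N}$. By \eqref{affine}, $p$ is a supergradient of $\hat V$.
By Proposition 2(ii) and \eqref{K}, only $O(h^{-N})$ cells are needed. After time $t$,
use $\tau_\psi$ for a fixed representative $\psi$ of the cell. By \eqref{minty} the
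excess is at most $ch^2/4$. Hence the least number of values that must be carried
across a single time $t\in I$ is $\eps^{-N/2+o(1)}$.

\pt{2} We can now state the answer in full.

\stmt{Corollary 12} \emph{Assume \eqref{prior}.}

(i) \emph{The least dimension of an optimal stopping time equals $N$. In particular, if
the support of $\nu$ is infinite, then no optimal stopping time is the entry time of a
finite-dimensional system \eqref{rec} into a closed set.}

(ii) \emph{If $N<\infty$, then}
\[
\frac N2\le\liminf_{\eps\downarrow0}\frac{\log M(\eps)}{\log(1/\eps)}
\le\limsup_{\eps\downarrow0}\frac{\log M(\eps)}{\log(1/\eps)}\le N .
\]

(iii) \emph{If $N=\infty$, then $M(\eps)$ grows faster than every power of $1/\eps$,
while $\log M(\eps)$ is bounded by a power of $\log(1/\eps)$.}

\stmt{Proof} If $N<\infty$, the optimal time $\tau_0$ of Proposition 1 factors through
the regular variable $(\Phi_t(a_i))_{i\le N}$ at every time $t$. The remaining upper
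bounds are in Theorem 10. The lower bounds follow from Theorems 8 and 9, since every
finite $d\le N$ and every $\alpha\in(0,1/2)$ are allowed. \done

\stmt{Corollary 13} \emph{Suppose that an unknown set of coordinates acquires a known
non-zero drift. If the possible sets are those of size $k$, each with positive
probability, then the least dimension of an optimal stopping time is $\binom nk$. If
every non-empty set has positive probability, it is $2^n-1$.}

\stmt{Proof} These are the values of $N$ in Corollary 12(i). \done

\medskip

The number of variables used in \cite{EMP} is therefore minimal among all regular
implementations of an optimal rule, including those that never compute the posterior.

\end{document}
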